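\documentclass[11pt]{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Cs}{C_{\mathrm{SPIR}}}

\begin{document}
\title{The Capacity of Symmetric Private Information Retrieval:\\ A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In symmetric private information retrieval (SPIR), a user obtains one of $K$ messages replicated at $N$ databases. No single database may learn which message is wanted, and the user may learn nothing about the others. Sun and Jafar proved that the capacity is $1-1/N$ if the databases share at least $1/(N-1)$ symbols of randomness per message symbol, and that it is zero otherwise. We give a short proof of the full theorem that uses neither Fano's inequality nor any entropy inequality. The converse rests on one estimate: if messages take $M$ values, then any $t$ tuples of answers contribute at most $t^{1-1/N}/M$ to the probability of correct decoding. The rate bound and the randomness bound follow by counting two sets of tuples.
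\end{abstract}

\section{Introduction}

Private information retrieval (PIR) \cite{CKGS} lets a user read a message from several databases while hiding its index from each of them. Its symmetric version (SPIR), introduced by Gertner et al.\ \cite{GIKM}, also hides the remaining messages from the user, and for this the databases must share randomness. Sun and Jafar \cite{SJ} determined both the least download and the least shared randomness that SPIR requires.

Their scheme takes a few lines, and nearly all the work is in the converse. That converse uses Fano's inequality, two lemmas on conditional entropies, one chain of information inequalities for the rate, and a second chain for the randomness. Later converses for more general models have the same design \cite{WS,WU}. This includes the recent alternative proof of Issa and Heidarzadeh \cite{IH}, which treats zero error with three lemmas and two chains. Song and Hayashi \cite{SH} take a more conceptual route. They convert an SPIR scheme into a non-perfect secret sharing scheme, and then obtain the zero error rate bound from known lower bounds on share sizes.

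Here we replace the entropy calculations by a count. Each of the $N$ databases gives an upper bound on the probability that a given tuple of answers occurs and is decoded correctly. Multiplying these $N$ bounds shows that a reliable scheme must use many different tuples. A short download allows too few tuples, and so does a small amount of shared randomness. The only tools are the inequalities of H\"older and Markov. The proof covers arbitrary schemes with vanishing error and arbitrarily distributed shared randomness, measured by its Shannon entropy, as in \cite{SJ}.

Several ingredients are borrowed. The achievable scheme is that of \cite{SJ}, which adds a mask, as in \cite{GIKM}, to the PIR scheme of \cite{CKGS,SRR}. The fact that a single answer is independent of the desired message is also from \cite{SJ}, and it underlies the reduction in \cite{SH}. Our second count is a combinatorial form of an entropy comparison, between all the answers and the desired message together with the shared randomness, that Samy et al.\ \cite{SATL} use for leaky PIR. Bounding the probability of correct decoding by a power sum goes back to Arimoto \cite{Arimoto}, and R\'enyi entropies were used to bound share sizes by Iwamoto and Shikata \cite{IS}. Our contribution is the product estimate of Lemma \ref{lem} and the derivation of both bounds from it.

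\medskip
{\it Notation: We write $[1:n]=\{1,\dots,n\}$ and $X_{1:n}=(X_1,\dots,X_n)$. The tuple of all messages except $W_k$ is $W_{\overline{k}}$. The relation $X\sim Y$ means equality in distribution. Random variables are discrete, and logarithms and entropies are to base $p$.}

\section{Problem Statement}

We use the model of \cite{SJ}. Each of $N$ databases holds the messages $W_1,\dots,W_K$, each uniform on $\mathbb{F}_p^L$, and a common random variable $S$. The user holds a private random variable $\F$. The variables $W_1,\dots,W_K,S,\F$ are mutually independent.

To retrieve $W_k$, the user sends database $n$ a query $Q_n^{[k]}$, which is a function of $\F$. The answer $A_n^{[k]}$ is a function of $(Q_n^{[k]},W_{1:K},S)$. The user then estimates $W_k$ by a function of $(\F,A_{1:N}^{[k]})$. For all $k,k'\in[1:K]$ and $n\in[1:N]$, a scheme must satisfy
\begin{align}
&\text{[User-Privacy]} && (Q_n^{[k]},A_n^{[k]},W_{1:K},S)\sim(Q_n^{[k']},A_n^{[k']},W_{1:K},S),\label{user}\\
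&\text{[DB-Privacy]} && W_{\overline{k}}\text{ is independent of }(\F,Q_{1:N}^{[k]},A_{1:N}^{[k]}).\label{db}
\end{align}

Let $P_e$ be the largest, over $k$, of the probabilities that the estimate is wrong. Let $D$ be the maximum total number of $\mathbb{F}_p$ symbols downloaded, so that for given $k$ and $\F$ the tuple of answers takes at most $p^D$ values.\footnote{This is the usual convention that answer lengths carry no extra information. If they may, there are at most $(D+1)^Np^D$ tuples. The bound (\ref{rate}) then gains a factor $(D+1)^{N-1}$, which does not affect the conclusion drawn from it.}

A rate $R$ is achievable with common randomness $\rho$ if there is a sequence of schemes with
\[
L\to\infty,\qquad P_e\to0,\qquad \liminf L/D\ge R,\qquad \limsup H(S)/L\le\rho .
\]
The capacity $\Cs$ is the supremum of the achievable rates, and is zero if there are none. Allowing limits in the last two conditions only strengthens the converse. The scheme below meets both conditions exactly.

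\section{Results}

\begin{theorem}[Sun and Jafar \cite{SJ}]\label{thm}
Let $K\ge2$ and $N\ge2$. Then
\[
\Cs=\begin{cases}1-1/N & \text{if }\rho\ge\frac{1}{N-1},\\ 0&\text{otherwise.}\end{cases}
\]
\end{theorem}

The converse will follow from two bounds that hold for every scheme and every $L$:
\begin{align}
1-P_e&\le p^{(1-1/N)D-L},\label{rate}\\
1-P_e&\le \frac{H(S)}{rL}+p^{-(1-(N-1)r)L/N}\qquad\text{for all }r>0.\label{rand}
\end{align}
These bounds say somewhat more than the theorem. The observations below are not needed for its proof.

\begin{enumerate}
\item Bound (\ref{rate}) is a strong converse. At any fixed rate above $1-1/N$, the probability of correct decoding decays exponentially in $L$.

\item Bound (\ref{rate}) is attained whenever $D=Nm$ and $(N-1)m\le L$. The user retrieves $(N-1)m$ symbols with the scheme of Section \ref{sec:ach} and guesses the rest.

\item Letting $r$ increase to $1/(N-1)$ in (\ref{rand}) shows that the limiting probability of correct decoding is at most $(N-1)\rho$, however much is downloaded.
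\end{enumerate}

\section{Proof of Theorem \ref{thm}}

\subsection{Achievability}\label{sec:ach}

We recall the scheme of \cite{SJ}. Let $L=(N-1)m$, and cut each $W_j$ into blocks $x_{j,1},\dots,x_{j,N-1}\in\mathbb{F}_p^m$. Let $S$ be uniform on $\mathbb{F}_p^m$, and let $\F$ be a uniform $K\times(N-1)$ matrix over $\mathbb{F}_p$. Database $N$ receives $\F$, and database $n<N$ receives $\F$ with $1$ added to entry $(k,n)$. A database answers a query $q$ with $S+\sum_{j,i}q_{j,i}x_{j,i}$. Thus
\begin{equation}
A_n^{[k]}=A_N^{[k]}+x_{k,n},\qquad n\in[1:N-1],\label{dec}
\end{equation}
and the user recovers $W_k$ without error.

Each query is uniform and independent of $(W_{1:K},S)$, and the answering rule does not involve $k$. This gives (\ref{user}). The mask $S$ makes $A_N^{[k]}$ independent of $(\F,W_{1:K})$, so $(\F,W_k,A_N^{[k]})$ is independent of $W_{\overline{k}}$. By (\ref{dec}), this triple determines everything the user sees, which gives (\ref{db}). Finally $D=Nm$ and $H(S)=m$, so $L/D=1-1/N$ and $H(S)/L=1/(N-1)$ for every $m$.\hfill\QED

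\subsection{Converse}

Take any scheme. Fix an index $k$ and a value $f$ of $\F$ that has positive probability. Write $\Pr_f$ for probability given $\F=f$, and put $A=A_{1:N}^{[k]}$. Let $q_1,\dots,q_N$ be the resulting queries, and let $\hat w(a)$ be the user's estimate when the answers are $a=(a_1,\dots,a_N)$.

\begin{lemma}\label{lem}
For every finite set $\T$ of answer tuples,
\[
\Pr\nolimits_f\big(W_k=\hat w(A)\big)\le \Pr\nolimits_f(A\notin\T)+p^{-L}\,|\T|^{1-1/N}.
\]
\end{lemma}

\proof Choose $k'\ne k$, and let $\mu_n$ be the distribution of $A_n^{[k']}$ given $Q_n^{[k']}=q_n$. This event has positive probability by (\ref{user}). Let $c(a)=\Pr_f(A=a,\,W_k=\hat w(a))$. For every fixed $a$ and every $n$,
\begin{align}
c(a)&\le \Pr\big(A_n^{[k]}=a_n,\ W_k=\hat w(a)\mid \F=f\big)\notag\\
&=\Pr\big(A_n^{[k]}=a_n,\ W_k=\hat w(a)\mid Q_n^{[k]}=q_n\big)\label{s1}\\
&=\Pr\big(A_n^{[k']}=a_n,\ W_k=\hat w(a)\mid Q_n^{[k']}=q_n\big)\label{s2}\\
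&=p^{-L}\mu_n(a_n).\label{s3}
\end{align}
Step (\ref{s1}) holds because both conditions fix the query at $q_n$ and neither changes the distribution of $(W_{1:K},S)$. Step (\ref{s2}) is user-privacy. Step (\ref{s3}) is DB-privacy for the index $k'$, since $W_k$ is uniform and is part of $W_{\overline{k'}}$.

Multiply these $N$ bounds and sum over $a$:
\[
\sum_a c(a)^N\le p^{-NL}\sum_a\mu_1(a_1)\cdots\mu_N(a_N)=p^{-NL}.
\]
H\"older's inequality now gives
\[
\sum_{a\in\T}c(a)\le|\T|^{1-1/N}\Big(\sum_a c(a)^N\Big)^{1/N}\le p^{-L}\,|\T|^{1-1/N}.
\]
The terms $c(a)$ with $a\notin\T$ add up to at most $\Pr_f(A\notin\T)$.\hfill\QED

\paragraph{The bound $R\le1-1/N$.}
Let $\T$ be the set of all possible answer tuples, so that $|\T|\le p^D$. Lemma \ref{lem}, averaged over $f$, gives (\ref{rate}). If $\liminf L/D>1-1/N$, the right side of (\ref{rate}) tends to zero. Hence no rate above $1-1/N$ is achievable.

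\paragraph{The bound $\rho\ge1/(N-1)$.}
Fix $r>0$, and call a value $s$ \emph{likely} if $P_S(s)\ge p^{-rL}$, where $P_S$ is the distribution of $S$. There are at most $p^{rL}$ likely values. Let $\T$ be the set of answer tuples produced when $W_{\overline{k}}=0$, $W_k$ is arbitrary, and $S$ is likely. Then $|\T|\le p^{(1+r)L}$. By DB-privacy, setting the undesired messages to zero does not change the distribution of $A$, so
\[
\Pr\nolimits_f(A\notin\T)=\Pr\nolimits_f(A\notin\T\mid W_{\overline{k}}=0)\le\Pr(S\text{ is not likely})\le\frac{H(S)}{rL}.
\]
The last step is Markov's inequality for $-\log P_S(S)$, whose mean is $H(S)$. Lemma \ref{lem}, averaged over $f$, gives (\ref{rand}).

If $\rho<1/(N-1)$, choose $r$ with $\rho<r<1/(N-1)$. Then (\ref{rand}) gives $\limsup(1-P_e)\le\rho/r<1$. So $P_e$ cannot tend to zero, and the capacity is zero.\hfill\QED

\section{Conclusion}

The two limits in the SPIR capacity theorem have one cause. The privacy constraints force a reliable scheme to spread its answers over roughly $p^{NL/(N-1)}$ tuples or more. The download must be long enough to name these tuples, which bounds the rate. The desired message and the common randomness must be enough to generate them, which bounds the randomness.

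\end{document}
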